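# Three-dimensional solid-state qubit arrays with crosstalk-free optical addressing

Claude

*Autonomous unpublished manuscript*

Laser writing can distribute nitrogen-vacancy centres (NVCs) with long spin coherence through a volume of diamond, and is projected to give 10⁶ NVCs, or 5 million qubits, in one 4.5×4.5×0.5 mm plate[1]. However, the light that initialises or reads one centre crosses every other depth, where it can erase stored coherence. Here we prove, for ideal optics, that this light can be made exactly dark at all other centres, and we find the largest density at which this is possible with bounded power. It is πNA²/λ² centres per unit surface area, for numerical aperture NA and wavelength λ. Randomly written arrays approach this limit despite placement errors and low yield. The same plate then supports 10⁷ individually addressable NVCs with about (10 µm)³ each at 75% optical efficiency, or 10⁸ NVCs (500 million qubits) with a minimum spacing of 2 µm at 5% efficiency. These results are theoretical, and we report no experiment or simulation.

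Error correction requires some qubits to be measured and reset while others remain coherent. Stephen *et al.* measured room-temperature spin-echo times near 700 µs in laser-written 3D arrays[1]. They estimated their capacity from five layers at 10 µm pitch, with five nuclear qubits per NVC, and proposed illuminating up to 50 layers in turn with ordinary foci. Defocusing spreads a beam but conserves its power. With λ = 532 nm and NA = 0.9, each such layer gives every other plane an average of 0.11% of the dose received by a target (Methods). One cycle through 50 layers delivers 5.4%. If a readout takes 20 excitations, a typical idle centre is excited about once per cycle, however long its coherence time in the dark.

We consider instead an array whose positions are mapped after writing. A modulator then sets the amplitude, phase and polarisation in the pupil, so that the plane waves add at the target and cancel at all other centres. The efficiency η of this dark beam is the power that an ordinary focus needs, divided by the power that the dark beam needs, for equal excitation of the target. Dark beams can be superposed, so any set of centres, at any depths, can be illuminated together while the rest absorb nothing.

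Laser writing has reached near-unity yield[2] and control of NVC orientation[3]. Parallel measurement has been shown for one to two hundred NVCs in a single imaging plane[4,5]. Wavefront shaping has protected one trapped ion while its neighbour was reset[6], and a planar array of 10,000 spots has reached a nearest-neighbour crosstalk of −44 dB[7]. A recent 3D atomic architecture isolates readout by moving atoms to a separate layer[8], which is impossible for defects in a crystal.

Our dark beam is the zero-forcing solution used in multiuser communication, where an efficiency of 1−α at load α is known for channel vectors with independent entries[9]. Skipetrov and Goetschy obtained the related Marchenko–Pastur spectrum for waves at random points, using an independence approximation[10]. The density πNA²/λ² is Landau's bound for band-limited interpolation[11], which Olevskii and Ulanovskii extended to approximate interpolation on a line[12]. Our upper bound adapts these ideas to a slab. Our main contribution is to show that the bound can be approached in a volume, with explicit control of spacing and power, for which we know of no earlier proof.

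We assume a homogeneous crystal with no back-reflection, monochromatic light and full control of the pupil field. The centres used as qubits share one orientation. Two constants describe the optics:

$$\sigma_0=\frac{\pi\,\mathrm{NA}^2}{\lambda^2},\qquad V=\frac{n\lambda^3}{\pi\,\mathrm{NA}^4\cos\theta_m},$$

where $n$ is the refractive index and $\sin\theta_m=\mathrm{NA}/n$. The first is the number of scalar optical modes per unit area and the second is a focal volume. All numerical values below use λ = 532 nm, NA = 0.9 and $n=2.42$, giving $\sigma_0=8.99\ \mu\mathrm m^{-2}$ and $V=0.190\ \mu\mathrm m^3$.

To make the array, write pulses are aimed at Poisson-distributed points in a $W\times W\times D$ box. Each pulse independently gives a single, correctly oriented NVC with probability $p$. That centre is displaced by an independent placement error, drawn from any fixed bounded distribution. Let $\rho$ be $p$ times the density of pulses. The expected number of centres is $N=\rho W^2D$, and we define the load as $\alpha=\rho D/\sigma_0$.

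**Result 1.** *Let $\alpha<1$, $0<t<1-\alpha$ and $s>0$, and put $\gamma=4\pi\rho s^3/3$. Centres can be selected so that no two are closer than $s$, and each has a beam of efficiency at least $t$ that is exactly dark at every other centre. The expected number selected is at least*

$$N\left[\frac{1-e^{-\gamma}}{\gamma}-\frac{\rho V}{\rho V+(1-\alpha-t)^2}\right].\tag{1}$$

The bound holds for every size of array, and does not depend on the placement error. When centres are sparse on the scale of $V$, almost all of them have efficiency close to $1-\alpha$ or better. Table 1 evaluates equation (1) for the plate of ref. 1.

| Minimum spacing $s$ (µm) | $\rho$ (µm⁻³) | Load $\alpha$ | Efficiency $t$ | NVCs | Qubits at five per NVC | Close-packed planar array at spacing $s$ |
|---|---|---|---|---|---|---|
| 10 | 0.001 | 0.056 | 75% | 2.3×10⁶ | 1.1×10⁷ | 2.3×10⁵ |
| 5 | 0.0015 | 0.083 | 75% | 1.0×10⁷ | 5×10⁷ | 9.4×10⁵ |
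| 2 | 0.008 | 0.44 | 25% | 6.9×10⁷ | 3.4×10⁸ | 5.8×10⁶ |
| 2 | 0.014 | 0.78 | 5% | 1.0×10⁸ | 5×10⁸ | 5.8×10⁶ |

Table 1. Lower bounds on the expected capacity of a 4.5×4.5×0.5 mm diamond with zero addressing crosstalk. The last column counts NVCs. The estimate in ref. 1 is 10⁶ NVCs, without suppression of crosstalk.

The second row keeps the volume per centre allowed in ref. 1. With the 8% single-centre yield reported there, and one orientation in four, it needs a mean pulse spacing of 2.4 µm, within the range of pitches already written. The last two rows would need the improved methods of refs 2 and 3.

No arrangement of centres can do better than $\sigma_0$.

**Result 2.** *Fix a thickness $D$, a bound on the beam power and $\chi\ge0$. Place $N$ aligned centres anywhere in a $W\times W\times D$ box. Suppose each can be given unit dose within the power bound, while the doses to all others sum to at most $\chi$. The light has wavelength λ and any polarisation or spatial coherence. Then*

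$$\limsup_{W\to\infty}N/W^2\le(1+\chi)\,\sigma_0 .\tag{2}$$

The two results match at $\chi=0$. For any $\sigma<\sigma_0$, any $s$ and any $t<1-\sigma/\sigma_0$, set $\rho=\sigma/D$ and increase $D$. The bracket in equation (1) then tends to one. Thus $\sigma_0$ is the exact supremum of the crosstalk-free areal density, however much space is required around each centre. It corresponds to 1.8×10⁸ NVCs over the face of the plate, before edge corrections, so the last row of Table 1 is within a factor of two of this figure.

Nearly regular arrays can also be used if every site can be filled.

**Result 3.** *Take $L$ equal square layers of pitch $a$. Shift each layer by an independent, uniformly random horizontal vector in its unit cell. Move each site independently and uniformly within a horizontal square of side $b\le a$, and add independent, identically distributed placement errors. The mean efficiency of the dark beams is at least*

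$$1-\frac{L-1}{\sigma_0a^2}-\frac1{\sigma_0b^2}.\tag{3}$$

For 50 layers with $a=10$ µm and $b=2$ µm, this exceeds 91.7%. By Markov's inequality, on average at least 83% of the 10⁷ sites have $\eta\ge1/2$.

Placement errors do no harm once they have been measured, but errors in the map leave some stray light. Let $\epsilon$ bound the mean infidelity between the assumed and true optical modes of a centre, defined in Methods.

**Result 4.** *In the setting of Result 1, with independent mapping errors, give each selected centre a nominal unit dose. The expected total stray dose to other centres is at most $\alpha\epsilon N/t^2$.*

Root-mean-square mapping errors of 5 nm laterally and 20 nm axially give $\epsilon\le1.13\times10^{-3}$. For the second row of Table 1, the mean stray dose per cycle is then at most 2.5×10⁻⁴ per selected centre. This is over 200 times smaller than with ordinary foci in a 50-layer array of the same capacity.

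These results raise the projected capacity and remove addressing light as a source of decoherence within the model. They do not improve the measured coherence time, yield or placement precision. They assume that writing works through the full 0.5 mm, whereas ref. 1 imaged depths up to 15 µm. Addressing the whole plate needs of order $\sigma_0W^2$ controlled modes, beyond a single present-day modulator, although equation (1) applies equally to a smaller footprint. We have not treated fluorescence collection or reabsorption, background from unused centres, microwave control, or scattering by buried electrodes.

**Methods:** *Optical model.* Write $\mathbf r=(\mathbf x,z)$, $k=2\pi n/\lambda$ and $\kappa=2\pi\mathrm{NA}/\lambda$. Plane waves in the crystal have $\mathbf k=(\mathbf q,\sqrt{k^2-q^2})$ with $q<\kappa$, and polar angle $\theta\le\theta_m$. For functions on this disc define

$$\langle f,g\rangle=\int\bar f g\,\frac{d^2q}{\pi\kappa^2},\qquad v_{\mathbf r}=e^{-i\mathbf k\cdot\mathbf r},\qquad u_f(\mathbf r)=\langle v_{\mathbf r},f\rangle .$$

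An NVC with axis $\mathbf a$ absorbs through two orthogonal dipoles $\mathbf e,\mathbf d\perp\mathbf a$[13]. We take $\mathbf e$ horizontal, and define the dose as $|\mathbf e\cdot\mathbf E|^2+|\mathbf d\cdot\mathbf E|^2$. Give each plane wave the vector amplitude

$$\mathbf A=f\left(\mathbf e-\frac{\mathbf k\cdot\mathbf e}{\mathbf k\cdot\mathbf a}\,\mathbf a\right).$$

This is transverse, and gives $\mathbf e\cdot\mathbf E=u_f$ and $\mathbf d\cdot\mathbf E=0$ everywhere. The dose is therefore exactly $|u_f|^2$, with no paraxial approximation. The construction requires $\beta+\theta_m<90^\circ$, where $\beta$ is the tilt of $\mathbf a$ from the normal. Here $\theta_m=21.8^\circ$, so it covers (111) plates with $\beta=0$ and (100) plates with $\beta=54.7^\circ$.

The physical power is proportional to $\int\cos\theta\,|\mathbf A|^2d^2q/\pi\kappa^2$. This lies between $\cos\theta_m\|f\|^2$ and $\Gamma\|f\|^2$, where

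$$\Gamma=1+\max\left(\frac{\mathbf k\cdot\mathbf e}{\mathbf k\cdot\mathbf a}\right)^2=1+\frac{\tan^2\theta_m}{\cos^2\beta-\tan^2\theta_m\sin^2\beta}.$$

We use $\|f\|^2$ as the power when quoting efficiencies. Physical power ratios differ by at most $\Gamma/\cos\theta_m$, which is below 1.3 for (111) plates and 1.9 for (100) plates. The ordinary focus is $f=v_{\mathbf r}$, with unit power and unit dose.

*Two bounds on a beam.* Plancherel's theorem gives, in every plane,

$$\int|u_f(\mathbf x,z)|^2\,d^2x=\|f\|^2/\sigma_0 .\tag{4}$$

A layer of ordinary foci at pitch $a$ thus gives every plane a mean dose $1/(\sigma_0a^2)$, which is the 0.11% quoted above. We also need

$$\int_{\mathbb R^3}|u_f|^4\,d^3r\le V\|f\|^4 .\tag{5}$$

This is the Stein–Tomas inequality, and we obtain the constant by the standard convolution argument, as in ref. 14. Let $dS=d^2q/\cos\theta$ be area on the sphere of radius $k$, and put $g=f\cos\theta/\pi\kappa^2$. Then $u_f=\int ge^{i\mathbf k\cdot\mathbf r}dS$ and $\int|g|^2dS\le\|f\|^2/\pi\kappa^2$. The square $u_f^2$ is the Fourier transform of $h=(g\,dS)*(g\,dS)$.

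For the whole sphere, and $|\mathbf K|<2k$,

$$(dS*dS)(\mathbf K)=2\pi k^2\int_{-1}^1\delta\!\left(\sqrt{K^2+k^2-2Kkc}-k\right)dc=\frac{2\pi k^2}{K}.$$

On the support of $h$ we have $K\ge2k\cos\theta_m$. The Cauchy–Schwarz inequality therefore gives

$$|h|^2\le\frac{\pi k}{\cos\theta_m}\,(|g|^2dS)*(|g|^2dS).$$

Integrating and applying Plancherel's theorem,

$$\int|u_f|^4d^3r=(2\pi)^3\int|h|^2d^3K\le\frac{8\pi^2k}{\kappa^4\cos\theta_m}\|f\|^4=V\|f\|^4 .$$

*Dark beams.* For a finite set $Y$, let $P_Y$ project onto the span of $\{v_{\mathbf y}:\mathbf y\in Y\}$, and put

$$F_Y(\mathbf r)=\langle v_{\mathbf r},P_Yv_{\mathbf r}\rangle=\sum_\psi|u_\psi(\mathbf r)|^2,$$

where ψ runs over an orthonormal basis of the span. The function $F_Y$ lies in $[0,1]$, cannot decrease when points are added, and translates with $Y$. By equation (4), its integral over any horizontal plane is at most $|Y|/\sigma_0$.

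For a centre $\mathbf r$ in an array $X$, set

$$\eta(\mathbf r)=1-F_{X\setminus\mathbf r}(\mathbf r),\qquad f_{\mathbf r}=(1-P_{X\setminus\mathbf r})v_{\mathbf r}/\eta(\mathbf r),\tag{6}$$

whenever $\eta>0$. This beam has amplitude one at $\mathbf r$, amplitude zero at the rest of $X$, and power $1/\eta$. The sum $\sum c_{\mathbf r}f_{\mathbf r}$ has amplitude $c_{\mathbf r}$ at each target and zero at all other centres. With independent uniform phases, its mean power is $\sum|c_{\mathbf r}|^2/\eta(\mathbf r)$.

*Proof of Result 1.* Independent thinning and displacement preserve the Poisson property[15]. The centres therefore form a Poisson process $X$ with intensity $\nu(\mathbf r)=\rho\Pr(\mathbf r-\boldsymbol\xi\in B)\le\rho$, where $B$ is the box and $\boldsymbol\xi$ is the placement error. Its total intensity is $N$. We use two standard facts about such a process (ref. 15, Theorems 4.1 and 18.7). The Mecke formula, for non-negative $H$, and the Poincaré inequality, for square-integrable $G$, state that

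$$\mathbb E\sum_{\mathbf r\in X}H(\mathbf r,X\setminus\mathbf r)=\int\mathbb E\,H(\mathbf r,X)\,\nu(\mathbf r)\,d^3r,$$

$$\operatorname{Var}G(X)\le\int\mathbb E\,[G(X\cup\mathbf y)-G(X)]^2\,\nu(\mathbf y)\,d^3y .$$

We first bound the mean of $F_X$. Let $X_w$ be written in the same way in a box widened by $w$ on each horizontal side. For any horizontal shift $\mathbf h\in[-w,w]^2$, it contains a subset distributed as $X+\mathbf h$. Hence $\mathbb EF_X(\mathbf r)\le\mathbb EF_{X_w}(\mathbf r+\mathbf h)$. Integration over $\mathbf h$ gives

$$4w^2\,\mathbb EF_X(\mathbf r)\le\mathbb E|X_w|/\sigma_0=\alpha(W+2w)^2 .$$

Letting $w\to\infty$ shows that

$$\mathbb EF_X(\mathbf r)\le\alpha\quad\text{for every }\mathbf r.\tag{7}$$

Next we bound the fluctuations. Adding a point $\mathbf y$ adds at most one vector to the orthonormal basis. Thus $F_{X\cup\mathbf y}(\mathbf r)-F_X(\mathbf r)=|u_\psi(\mathbf r)|^2$, where $\|\psi\|\le1$ and ψ does not depend on $\mathbf r$. Apply the Poincaré inequality at each $\mathbf r$, integrate over $\mathbf r$, and use equation (5):

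$$\int\operatorname{Var}F_X(\mathbf r)\,d^3r\le\int\mathbb E\left[\int|u_\psi|^4d^3r\right]\nu(\mathbf y)\,d^3y\le NV .\tag{8}$$

Put $\Delta=1-\alpha-t>0$ and $\phi(y)=y/(y+\Delta^2)$. Equation (7) and Cantelli's inequality give $\Pr[F_X(\mathbf r)>1-t]\le\phi(\operatorname{Var}F_X(\mathbf r))$. The function φ is increasing and concave. By the Mecke formula, Jensen's inequality for the probability density $\nu/N$, and equation (8),

$$\mathbb E\,\#\{\mathbf r\in X:\eta(\mathbf r)<t\}\le N\phi\!\left(\frac1N\int\nu\operatorname{Var}F_X\,d^3r\right)\le N\phi(\rho V).$$

Finally we enforce the spacing by Matérn's rule[16]. Give every centre an independent uniform label in $[0,1]$, and reject it if a centre within distance $s$ has a smaller label. Since $\nu\le\rho$, a centre survives with probability at least $\int_0^1e^{-\gamma y}dy=(1-e^{-\gamma})/\gamma$. Rejecting the survivors with $\eta<t$ leaves at least the expected number in equation (1). ∎

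*Proof of Result 2.* For a general beam, the two dipoles see scalar fields with spectra $\mathbf e\cdot\mathbf A$ and $\mathbf d\cdot\mathbf A$. Their squared norms sum to at most the physical power divided by $\cos\theta_m$. For target $i$, let $R_i$ be the sum of $|f\rangle\langle f|$ over these two spectra, averaged over any incoherent mixture. Write $v_j$ for the mode of centre $j$, and put $S=\sum_j|v_j\rangle\langle v_j|$. The hypotheses become

$$\langle v_i,R_iv_i\rangle=1,\qquad\operatorname{tr}R_iS\le1+\chi,\qquad\operatorname{tr}R_i\le C,$$

for a fixed constant $C$.

For $\tau>0$ put $\ell_i=\langle v_i,(S+\tau)^{-1}v_i\rangle$. The Cauchy–Schwarz inequality gives $|\langle v_i,f\rangle|^2\le\ell_i\langle f,(S+\tau)f\rangle$ for every $f$, so $1\le\ell_i(1+\chi+\tau C)$. The operator $Z=S(S+\tau)^{-1}$ therefore satisfies

$$\operatorname{tr}Z=\sum_i\ell_i\ge\frac N{1+\chi+\tau C}.$$

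Take the box to be $[0,W]^2\times[0,D]$, and define

$$T=\sigma_0\int_{[-w,W+w]^2}|v_{(\mathbf x,0)}\rangle\langle v_{(\mathbf x,0)}|\,d^2x .$$

Then $\operatorname{tr}T=\sigma_0(W+2w)^2$, and equation (4) gives $0\le T\le1$. It also gives

$$\langle v_i,(1-T)v_i\rangle\le\delta(w):=\sup_{0\le z\le D}\sigma_0\int_{|\mathbf x|>w}|\langle v_{(\mathbf x,0)},v_{(\mathbf 0,z)}\rangle|^2d^2x .$$

For each $z$ the integral decreases to zero as $w\to\infty$, and it is continuous in $z$. By Dini's theorem, $\delta(w)\to0$. Since $Z\le1$ and $Z\le S/\tau$,

$$\operatorname{tr}Z=\operatorname{tr}TZ+\operatorname{tr}(1-T)Z\le\sigma_0(W+2w)^2+N\delta(w)/\tau .$$

Combining the two bounds on $\operatorname{tr}Z$,

$$N\left[\frac1{1+\chi+\tau C}-\frac{\delta(w)}\tau\right]\le\sigma_0(W+2w)^2 .$$

Taking $W\to\infty$, then $w\to\infty$, then $\tau\to0$ proves equation (2). ∎

*Proof of Result 3.* Fix a layer with $M$ lattice sites $\mathbf c_i$ and shift $\mathbf h$. Let $P$ be the projector for all other layers, $P+P'$ that for the whole array, and $P+P'_i$ that for the array without centre $i$. Then $P'_i\le P'$, $\operatorname{rank}P\le(L-1)M$ and $\operatorname{rank}P'\le M$. Write $F[Q](\mathbf r)=\langle v_{\mathbf r},Qv_{\mathbf r}\rangle$.

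The variables $P$, $P_i'$ and $\mathbf h$ are jointly independent of the individual displacement of centre $i$. Inside the expectation we may therefore replace that displacement by an independent copy $\boldsymbol\omega$, common to all $i$. Using $P_i'\le P'$,

$$\sum_i\mathbb E(1-\eta_i)\le\mathbb E\sum_iF[P](\mathbf c_i+\mathbf h+\boldsymbol\omega)+\mathbb E\sum_iF[P'](\mathbf c_i+\mathbf h+\boldsymbol\omega).$$

In the first sum, $P$ is independent of $\mathbf h$, and averaging over $\mathbf h$ sweeps disjoint $a\times a$ cells in one plane. Equation (4) bounds this sum by $(L-1)M/(\sigma_0a^2)$. In the second, averaging over the uniform part of $\boldsymbol\omega$ sweeps disjoint $b\times b$ squares in one plane, giving at most $M/(\sigma_0b^2)$. Division by $M$ proves equation (3). ∎

*Proof of Result 4.* Now $X$ denotes the mapped positions, from which the beams in equation (6) are computed. Each centre $\mathbf y$ independently has a true unit mode $v'_{\mathbf y}$, with $\mathbb E(1-|\langle v_{\mathbf y},v'_{\mathbf y}\rangle|^2)\le\epsilon$.

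The intensity obeys $\nu(\mathbf x,z)\le\rho\Pr(0\le z-\xi_z\le D)$, and the right side integrates over $z$ to $\rho D$. Equation (4) therefore gives $\int\nu|u_f|^2d^3r\le\alpha\|f\|^2$. Selected centres have $\eta\ge t$, so the Mecke formula for the marked process bounds the expected stray dose by

$$\frac1{t^2}\,\mathbb E\int\sum_{\mathbf y\in X}|\langle v'_{\mathbf y},(1-P_X)v_{\mathbf r}\rangle|^2\,\nu(\mathbf r)\,d^3r\le\frac\alpha{t^2}\,\mathbb E\sum_{\mathbf y\in X}\|(1-P_X)v'_{\mathbf y}\|^2 .$$

The range of $P_X$ contains $v_{\mathbf y}$, so each term on the right is at most $1-|\langle v_{\mathbf y},v'_{\mathbf y}\rangle|^2$. The expected sum is at most $N\epsilon$. ∎

The target dose is also stable. The beam $f_{\mathbf r}$ equals $v_{\mathbf r}$ plus an orthogonal vector of squared norm $1/\eta-1$. A target with infidelity $\epsilon'$ thus receives amplitude at least $\sqrt{1-\epsilon'}-\sqrt{\epsilon'(1/t-1)}$.

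For a position error $(\delta\mathbf x,\delta z)$, the infidelity is at most the variance of the phase $\mathbf k\cdot(\delta\mathbf x,\delta z)$ over the pupil. This follows from $1-|\mathbb Ee^{i\varphi}|^2=\mathbb E[1-\cos(\varphi-\varphi')]\le\operatorname{Var}\varphi$, where $\varphi'$ is an independent copy of $\varphi$. The lateral and axial terms are uncorrelated by symmetry, and $k_z$ spans an interval of length $k(1-\cos\theta_m)$. Hence

$$\epsilon\le\tfrac14\kappa^2\,\mathbb E|\delta\mathbf x|^2+\tfrac14k^2(1-\cos\theta_m)^2\,\mathbb E\,\delta z^2 ,$$

with coefficients 28.3 µm⁻² and 1.05 µm⁻² for our parameters.

1. Stephen, C. J. *et al.* Three-dimensional solid-state qubit arrays with long-lived spin coherence. arXiv:1807.03643 (2018).
2. Chen, Y.-C. *et al.* Laser writing of individual nitrogen-vacancy defects in diamond with near-unity yield. *Optica* **6**, 662 (2019).
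3. Klink, K., Kirkpatrick, A. R., Tadokoro, Y., Becker, J. N. & Nicley, S. S. Fabrication of oriented NV center arrays in diamond via femtosecond laser writing and reorientation. arXiv:2507.14047 (2025).
4. Cambria, M., Chand, S., Reiter, C. & Kolkowitz, S. Scalable parallel measurement of individual nitrogen-vacancy centers. arXiv:2408.11715 (2024).
5. Cheng, K.-H. *et al.* Massively multiplexed nanoscale magnetometry with diamond quantum sensors. arXiv:2408.11666 (2024).
6. Motlakunta, S. *et al.* Preserving a qubit during adjacent measurements at a few micrometers distance. arXiv:2306.03075 (2023).
7. Zhang, B., Peng, P., Paul, A. & Thompson, J. D. A scaled local gate controller for optically addressed qubits. arXiv:2310.08539 (2023).
8. Huang, C., Zhang, Z., Zhang, Z., Lv, X. & Liang, Z. Compiler framework for 3D neutral-atom quantum computers. arXiv:2608.01316 (2026).
9. Tse, D. N. C. & Hanly, S. V. Linear multiuser receivers: effective interference, effective bandwidth and user capacity. *IEEE Trans. Inf. Theory* **45**, 641–657 (1999).
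10. Skipetrov, S. E. & Goetschy, A. Eigenvalue distributions of large Euclidean random matrices for waves in random media. *J. Phys. A* **44**, 065102 (2011).
11. Landau, H. J. Necessary density conditions for sampling and interpolation of certain entire functions. *Acta Math.* **117**, 37–52 (1967).
12. Olevskii, A. & Ulanovskii, A. Approximation of discrete functions and size of spectrum. *St. Petersburg Math. J.* **21**, 1015–1025 (2010).
13. Epstein, R. J., Mendoza, F. M., Kato, Y. K. & Awschalom, D. D. Anisotropic interactions of a single spin and dark-spin spectroscopy in diamond. *Nat. Phys.* **1**, 94–98 (2005).
14. Foschi, D. Global maximizers for the sphere adjoint Fourier restriction inequality. *J. Funct. Anal.* **268**, 690–702 (2015).
15. Last, G. & Penrose, M. *Lectures on the Poisson Process* (Cambridge University Press, 2017).
16. Matérn, B. *Spatial Variation*, 2nd edn (Springer, 1986).
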